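\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Freeness of COHA via derivations]
{Freeness of the Cohomological Hall algebra of a symmetric quiver via derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kontsevich and Soibelman conjectured, and Efimov proved, that the Cohomological Hall algebra $\cH$ of a symmetric quiver is free super-commutative on a space $V^{prim}\otimes\Q[x],$ with $V^{prim}$ finite-dimensional in each dimension vector. We give a short elementary proof whose only input is the shuffle formula for the product.

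Every homogeneous linear functional on the indecomposables of $\cH$ extends, by an explicit formula, to a derivation with values in symmetric rational functions. A relation between generators could therefore be differentiated to a relation of smaller degree, so there are no relations. Finite-dimensionality, together with Efimov's bound on the degrees of generators, comes from the fact that a connected graph on $n$ vertices has at least $n-1$ edges.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the Cohomological Hall algebra (COHA) of a symmetric quiver with zero potential, defined by Kontsevich and Soibelman \cite{KS}. We give a simple proof of Efimov's theorem \cite{E} that this algebra is free.

Let $Q$ be a finite quiver with vertex set $I$ and $a_{ij}$ arrows from $i$ to $j.$ Its Euler form is
$$\chi_Q(\alpha,\beta)=\sum_{i\in I}\alpha^i\beta^i-\sum_{i,j\in I}a_{ij}\alpha^i\beta^j.$$
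The COHA is the sum $\cH=\bigoplus_{\gamma\in\Z_{\geq0}^I}\cH_\gamma,$ where $\cH_\gamma$ is the rational cohomology of the stack of representations of dimension $\gamma.$ Suppose that $Q$ is symmetric, that is, $a_{ij}=a_{ji}.$ Shifting the cohomological degree on $\cH_\gamma$ by $\chi_Q(\gamma,\gamma)$ and changing the Hall product by a sign, one obtains a $(\Z_{\geq0}^I\times\Z)$-graded super-commutative algebra $(\cH,\star).$ The following statement is Conjecture 1 of \cite{KS} and Theorem 1.1 of \cite{E}.

\begin{theo}\label{free_intro}
Let $Q$ be a finite symmetric quiver. There is a $(\Z_{\geq0}^I\times\Z)$-graded vector space $V^{prim},$ with $\bigoplus_{k}V^{prim}_{\gamma,k}$ finite-dimensional for every $\gamma,$ such that $(\cH,\star)$ is the free super-commutative graded algebra on $V=V^{prim}\otimes\Q[x].$ Here $x$ has bidegree $(0,2).$
\end{theo}

Our proof also gives Theorem 1.2 of \cite{E} with no further work. For $\gamma\neq0$ let
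$$N_{\gamma}(Q):=\frac12\Big(\sum_{i\ne j}a_{ij}\gamma^i\gamma^j+\sum_{i}\max(a_{ii}-1,0)\gamma^i(\gamma^i-1)\Big)-\sum_{i}\gamma^i+2.$$

\begin{theo}\label{bound_intro}
The space $V^{prim}_{\gamma,k}$ vanishes unless $\gamma\neq0$ and $k=\chi_Q(\gamma,\gamma)+2d$ for an integer $d$ with $0\leq d<N_\gamma(Q).$
\end{theo}

Elements of $\cH$ are symmetric polynomials, and the product is a sum over shuffles with a rational kernel $K.$ Take a homogeneous functional $\varphi$ on $\cH_\gamma$ which kills all decomposable elements, and put
\begin{equation}\label{idea}
(\partial f)(Y)=\varphi\left(\frac{f(X\sqcup Y)}{K(X,Y)}\right),
\end{equation}
where $\varphi$ is applied to the Taylor expansion in the variables $X$ at zero. One cancellation in the kernel shows that $\partial$ satisfies the Leibniz rule. So we can differentiate a relation with respect to its largest generator, and freeness follows.

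Several proofs of Theorem \ref{free_intro} are known. Efimov orders the monomials in the generators lexicographically, splits the variables into blocks according to the leading monomial of a relation, and detects this monomial in a localized quotient ring, after proving that the localization map is injective. He obtains finiteness from a computation of supports, and Theorem \ref{bound_intro} from a separate induction on ideals generated by products of linear forms. Hennecart \cite{H} generalized the theorem, also by algebraic means, to weakly symmetric representations of reductive groups. Davison and Meinhardt \cite{DaM} proved a version for quivers with potential using mixed Hodge modules. Dotsenko and Mozgovoy \cite{DoM} identified the dual of $\cH$ with a principal free vertex algebra, which is the envelope of a vertex Lie algebra. The proof closest to ours is that of Jindal, Kaubrys and Latyntsev \cite{JKL}. They show that the dual of $\cH$ is a cocommutative vertex bialgebra, and then apply the Milnor--Moore type theorem of \cite{HLX}.

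We borrow the following ideas, although we prove everything that we use about them. The space $V$ is the one constructed in \cite{E}. The fraction in \eqref{idea} is, up to conventions, Davison's localized coproduct \cite{D}, and identity \eqref{split} below is its compatibility with the product. The functionals $\varphi$ are the primitive elements considered in \cite{DoM,JKL}. Differentiating a minimal relation is the classical way to prove the Hopf--Leray theorem on commutative Hopf algebras (for this theorem see \cite{MM}). The graph in Lemma \ref{finite} was attached to $(Q,\gamma)$ by Reineke, Rhoades and Tewari \cite{RRT} when every vertex has a loop. The spanning statement in the proof of that lemma is the easy half of a known decomposition from the theory of zonotopal algebras \cite{DR,PS}.

The simplification consists in the observation that the Leibniz rule for \eqref{idea} can be checked directly and is enough by itself. We need no vertex algebra, no coassociativity or locality of a coproduct, and no Milnor--Moore or Poincar\'e--Birkhoff--Witt theorem. In contrast with \cite{E}, the variables are only ever split into two blocks, and neither an order on monomials nor a statement about zero divisors is required.

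Section \ref{s:prelim} fixes notation and recalls the shuffle formula. Section \ref{s:free} contains the proofs of Theorem \ref{free_intro} (Theorem \ref{free}) and Theorem \ref{bound_intro} (Theorem \ref{bound}). Section \ref{s:DT} records the consequence for quantum Donaldson--Thomas invariants.

\section{Preliminaries on the Hall product}
\label{s:prelim}

The material of this section comes from \cite{KS}, Section 2.

\subsection{Definition of COHA}

For $\gamma\in\Z_{\geq0}^I$ we write $|\gamma|=\sum_i\gamma^i.$ The group $G_\gamma=\prod_iGL(\gamma^i,\C)$ acts by change of basis on $M_\gamma=\prod_{i,j}\operatorname{Hom}(\C^{\gamma^i},\C^{\gamma^j})^{a_{ij}},$ and
$$\cH_\gamma:=H^{\cdot}_{G_\gamma}(M_\gamma,\Q).$$
Consider the stack of short exact sequences of representations with subobject of dimension $\alpha$ and quotient of dimension $\beta.$ The Hall product $\cH_\alpha\otimes\cH_\beta\to\cH_{\alpha+\beta}$ is the pullback to this stack, followed by the pushforward along the map which remembers the middle term. We will use it only through Theorem \ref{shuffle}.

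\subsection{The shuffle formula}

By a \emph{set of variables} we mean a finite set $X$ of independent variables, each $y\in X$ having a colour $c(y)\in I.$ The vector $\dim X\in\Z_{\geq0}^I$ counts the variables of each colour, and $P_X$ is the group of permutations of $X$ preserving colours. As $M_\gamma$ is a vector space, $\cH_\gamma$ is the cohomology of the classifying space of $G_\gamma.$ Thus
$$\cH_\gamma=\Q[X]^{P_X},\qquad\dim X=\gamma,$$
with variables in cohomological degree $2.$ Being symmetric, an element $f\in\cH_\gamma$ can be evaluated on any set of variables $A$ of dimension $\gamma.$ We put $f(A)=0$ if $\dim A\neq\gamma.$

Let $m_{ij}:=a_{ij}-\delta_{ij}.$ For disjoint sets of variables $A$ and $B,$ let
$$K_0(A,B):=\prod_{y\in A,\ z\in B}(z-y)^{m_{c(y)c(z)}}.$$
This rational function is homogeneous of degree $-\chi_Q(\dim A,\dim B).$

\begin{theo}[\cite{KS}, Theorem 2]\label{shuffle}
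The Hall product of $f,g\in\cH$ is given by
$$(f\cdot g)(X)=\sum_{X=A\sqcup B}f(A)g(B)K_0(A,B).$$
In particular, the right-hand side is a polynomial.
\end{theo}

\subsection{Grading and signs in the symmetric case}

From now on $Q$ is symmetric. A homogeneous polynomial of degree $d$ in $\cH_\gamma$ is given bidegree $(\gamma,2d+\chi_Q(\gamma,\gamma)).$ Bidegrees add under the product, by Theorem \ref{shuffle}. The parity of $\cH_\gamma$ is $\epsilon(\gamma):=\chi_Q(\gamma,\gamma)\bmod2,$ which is additive in $\gamma.$ We abbreviate $\epsilon(\dim A)$ to $\epsilon(A).$

Modulo $2,$ the bilinear form $\chi_Q(\alpha,\beta)+\epsilon(\alpha)\epsilon(\beta)$ is alternating. So it equals $\psi(\alpha,\beta)+\psi(\beta,\alpha)$ for some bilinear form $\psi$ with values in $\Z/2\Z.$ Fix any such $\psi,$ and put $K(A,B):=(-1)^{\psi(\dim A,\dim B)}K_0(A,B).$ The twisted product is
\begin{equation}\label{star}
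(f\star g)(X)=\sum_{X=A\sqcup B}f(A)g(B)K(A,B).
\end{equation}
By construction, $K$ takes disjoint unions in either argument to products, and
\begin{equation}\label{swap}
K(B,A)=(-1)^{\epsilon(A)\epsilon(B)}K(A,B).
\end{equation}

Formula \eqref{star} makes sense on the larger space of symmetric rational functions
$$\cF=\bigoplus_{\gamma\in\Z_{\geq0}^I}\cF_\gamma,\qquad\cF_\gamma:=\Q(X)^{P_X},\quad\dim X=\gamma.$$
The product on $\cF$ is super-commutative by \eqref{swap}. It is associative, because both bracketings of $f\star g\star h$ give
$$\sum_{X=A\sqcup B\sqcup C}f(A)g(B)h(C)K(A,B)K(A,C)K(B,C).$$
The unit is $1\in\cF_0=\Q,$ and $\cH$ is a subalgebra. We set $\cF_\gamma=0$ if $\gamma$ has a negative coordinate.

\section{Freeness of COHA and degrees of generators}
\label{s:free}

\begin{theo}\label{free}
Let $Q$ be a finite symmetric quiver. The super-commutative algebra $(\cH,\star)$ is freely generated by a bigraded subspace $V\cong V^{prim}\otimes\Q[x],$ where $x$ has bidegree $(0,2)$ and each $V^{prim}_\gamma=\bigoplus_kV^{prim}_{\gamma,k}$ is finite-dimensional.
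\end{theo}

\begin{proof}
We begin by choosing the generators. Fix $\gamma\neq0$ and a set of variables $X$ of dimension $\gamma.$ Let
$$D_\gamma:=\sum_{\substack{\alpha+\beta=\gamma\\ \alpha,\beta\neq0}}\cH_\alpha\star\cH_\beta$$
be the space of decomposable elements. A \emph{cut} is a decomposition $X=A\sqcup B$ with both parts non-empty. Writing $\Av$ for averaging over $P_X,$ we have
\begin{equation}\label{decomposable}
D_\gamma=\operatorname{span}\{\Av(pK(A,B))\ :\ (A,B)\text{ a cut},\ p\in\Q[X]\}.
\end{equation}
Indeed, $K(A,B)$ is invariant under $P_A\times P_B,$ so we may replace $p$ by its average over this subgroup. That average is a sum of products $f(A)g(B)$ with $f\in\cH_{\dim A},$ $g\in\cH_{\dim B},$ and $\Av(f(A)g(B)K(A,B))$ is a positive multiple of $f\star g.$

Let $R\subset\Q[X]$ be the subring generated by the differences of variables, and let $\sigma$ be the sum of all variables. Then $\Q[X]=R\otimes\Q[\sigma],$ and $R$ consists of the polynomials invariant under simultaneous translation of the variables. Let $D^{prim}_\gamma$ be the span of the elements in \eqref{decomposable} with $p\in R.$ These are translation-invariant polynomials, so $D^{prim}_\gamma$ is a graded subspace of $R^{P_X}.$ Since $\sigma$ is symmetric,
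$$\cH_\gamma=R^{P_X}\otimes\Q[\sigma],\qquad D_\gamma=D_\gamma^{prim}\otimes\Q[\sigma].$$
Choose a graded complement $V^{prim}_\gamma$ to $D_\gamma^{prim}$ in $R^{P_X},$ and put $V_\gamma:=V^{prim}_\gamma\otimes\Q[\sigma].$ Then
\begin{equation}\label{complement}
\cH_\gamma=V_\gamma\oplus D_\gamma.
\end{equation}
The space $V:=\bigoplus_{\gamma\neq0}V_\gamma$ has the form $V^{prim}\otimes\Q[x],$ with $x$ acting as $\sigma.$ It generates $\cH,$ by \eqref{complement} and induction on $|\gamma|.$

To prove finiteness, form a graph with vertex set $X$ in which distinct variables $y,z$ are joined by $\max(m_{c(y)c(z)},0)$ edges. Let $E$ be its set of edges.

\begin{lemma}\label{finite}
The space $V^{prim}_\gamma$ is concentrated in polynomial degrees $d\leq|E|-|\gamma|+1.$ In particular, it is finite-dimensional.
\end{lemma}

\begin{proof}
For $e\in E$ let $l_e\in R$ be the difference of the ends of $e,$ in either order. For $S\subset E$ put $l_S:=\prod_{e\in S}l_e.$ Let $J\subset R$ be the ideal generated by those $l_S$ for which the graph $(X,E\setminus S)$ is disconnected. Such an $S$ contains all edges crossing some cut $(A,B).$ Hence $l_S$ is divisible by the numerator of $K(A,B),$ so $l_S=pK(A,B)$ with $p\in R.$ This shows that $\Av(J)\subset D^{prim}_\gamma.$

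We claim that the degree $d$ part $R_d$ of $R$ is spanned modulo $J$ by the $l_S$ with $|S|=d.$ This is clear for $d=0.$ For the inductive step it suffices to consider a product $(z-y)l_S$ with $|S|=d$ and $y,z\in X.$ If $(X,E\setminus S)$ is disconnected, the product lies in $J.$ Otherwise there is a path from $y$ to $z$ avoiding $S.$ Summing over its edges gives $z-y=\sum\pm l_e,$ and so $(z-y)l_S=\sum\pm l_{S\sqcup\{e\}}.$ The claim follows.

If $|S|=d>|E|-|\gamma|+1,$ then $(X,E\setminus S)$ has fewer than $|\gamma|-1$ edges and is disconnected. So for such $d$ we have $R_d\subset J,$ and therefore $R_d^{P_X}=\Av(R_d)\subset D^{prim}_\gamma.$
\end{proof}

Next we construct the derivations.

\begin{lemma}\label{derivation}
Let $\gamma\neq0$ and $d\geq0.$ Let $\varphi:\cH_\gamma\to\Q$ be a linear functional which vanishes on $D_\gamma$ and on homogeneous polynomials of degree other than $d.$ Then $\varphi$ extends to a linear map $\partial:\cH\to\cF$ such that $\partial(\cH_\alpha)\subset\cF_{\alpha-\gamma}$ for all $\alpha,$ and
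\begin{equation}\label{leibniz}
\partial(f\star g)=\partial f\star g+(-1)^{\epsilon(\gamma)\epsilon(\alpha)}f\star\partial g,\qquad f\in\cH_\alpha,\ g\in\cH.
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be disjoint sets of variables with $\dim X=\gamma.$ We treat $L=\Q(Y)$ as a field of scalars, and extend $\varphi$ and $\star$ to be $L$-linear. For $h\in L(X),$ denote by $[h]_r$ its component of degree $r$ in $X,$ that is, the coefficient of $t^r$ in the Laurent expansion of $h(tX)$ at $t=0.$

For $f\in\cH,$ $A\subset X$ and $B\subset Y,$ put
$$f(A|B):=\frac{f(A\sqcup B)}{K(A,B)}.$$
Each factor $z-y$ of $K(A,B)$ takes the non-zero value $z\in L$ at $X=0.$ So $f(A|B)$ is regular there, and $[f(A|B)]_r$ is a term of its Taylor series. It is a symmetric polynomial in $A,$ that is, an element of $L\otimes\cH_{\dim A}.$ We can therefore define
$$(\partial f)(Y):=\varphi\big([f(X|Y)]_d\big)\in\Q(Y).$$
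This function is symmetric in $Y.$ For $f\in\cH_\alpha$ it vanishes unless $\dim Y=\alpha-\gamma.$ Taking $Y=\emptyset$ shows that $\partial=\varphi$ on $\cH_\gamma.$

It remains to check \eqref{leibniz}. If $X=X_1\sqcup X_2$ and $Y=Y_1\sqcup Y_2,$ then
$$\frac{K(X_1\sqcup Y_1,X_2\sqcup Y_2)}{K(X,Y)}
=\frac{K(X_1,X_2)\,K(X_1,Y_2)\,K(Y_1,X_2)\,K(Y_1,Y_2)}{K(X_1,Y_1)\,K(X_1,Y_2)\,K(X_2,Y_1)\,K(X_2,Y_2)}.$$
The two middle factors cancel, up to the sign in \eqref{swap}. Hence \eqref{star} gives
\begin{multline}\label{split}
(f\star g)(X|Y)=\sum_{Y=Y_1\sqcup Y_2}K(Y_1,Y_2)\\
\times\sum_{X=X_1\sqcup X_2}(-1)^{\epsilon(X_2)\epsilon(Y_1)}f(X_1|Y_1)\,g(X_2|Y_2)\,K(X_1,X_2).
\end{multline}

Fix $Y_1,Y_2,$ and collect the terms of the inner sum with given non-zero dimensions $\gamma_1=\dim X_1$ and $\gamma_2=\dim X_2.$ They all carry the same sign. Let $f_r\in L\otimes\cH_{\gamma_1}$ and $g_s\in L\otimes\cH_{\gamma_2}$ be the Taylor terms of $f(\,\cdot\,|Y_1)$ and $g(\,\cdot\,|Y_2),$ where $r,s\geq0.$ Since $K(X_1,X_2)$ is homogeneous, formula \eqref{star} shows that the sum of the collected terms has degree $d$ component
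$$\pm\sum_{r+s=d+\chi_Q(\gamma_1,\gamma_2)}f_r\star g_s.$$
This lies in $L\otimes D_\gamma,$ so it is killed by $\varphi.$

Thus only the terms with $X_1=X$ or $X_2=X$ contribute when we take degree $d$ components in \eqref{split} and apply $\varphi.$ We obtain
\begin{multline*}
\partial(f\star g)(Y)=\sum_{Y=Y_1\sqcup Y_2}K(Y_1,Y_2)\Big((\partial f)(Y_1)\,g(Y_2)\\
+(-1)^{\epsilon(\gamma)\epsilon(Y_1)}f(Y_1)\,(\partial g)(Y_2)\Big).
\end{multline*}
As $f(Y_1)=0$ unless $\dim Y_1=\alpha,$ this is \eqref{leibniz}.
\end{proof}

Let $\Sym(V)$ be the free super-commutative algebra on $V.$ We have seen that the natural homomorphism $\pi:\Sym(V)\to\cH$ is surjective.

\begin{lemma}\label{injective}
The homomorphism $\pi$ is injective.
\end{lemma}

\begin{proof}
Choose a bihomogeneous basis of $V,$ and regard elements of $\Sym(V)$ as super-commutative polynomials in the basis vectors. Suppose that $\ker\pi\neq0,$ and take a non-zero $\Phi\in\ker\pi$ of least total degree in the basis vectors. It is not a constant. Among the basis vectors occurring in $\Phi,$ choose $v\in V_\gamma$ with $|\gamma|$ maximal.

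By \eqref{complement}, there is a functional $\varphi$ on $\cH_\gamma$ with $\varphi(v)=1$ which vanishes on $D_\gamma$ and on the other basis vectors of $V_\gamma.$ It is supported in the degree of $v,$ so Lemma \ref{derivation} extends it to a derivation $\partial.$ We have $\partial v=1$ and $\partial1=0.$ Moreover, $\partial w=0$ for every other basis vector $w\in V_\alpha$ occurring in $\Phi.$ For $\alpha=\gamma$ this holds by the choice of $\varphi.$ For $\alpha\neq\gamma,$ the inequality $|\alpha|\leq|\gamma|$ forces $\alpha-\gamma$ to have a negative coordinate, so $\cF_{\alpha-\gamma}=0.$

Write $\Phi=\sum_{j=0}^rv^j\Phi_j,$ where the $\Phi_j$ do not involve $v,$ $r\geq1$ and $\Phi_r\neq0$ (with $r=1$ if $v$ is odd). By \eqref{leibniz},
$$0=\partial(\pi(\Phi))=\pi\Big(\sum_{j=1}^rj\,v^{j-1}\Phi_j\Big).$$
Since the characteristic is zero, the polynomial in brackets is non-zero. Its degree is smaller than that of $\Phi,$ a contradiction.
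\end{proof}

Lemmas \ref{finite} and \ref{injective} complete the proof of the theorem.
\end{proof}

Any bigraded space $V$ of free generators has $V_0=0$ and $V_\gamma\cong\cH_\gamma/D_\gamma$ for $\gamma\neq0.$ So the numbers $\dim V^{prim}_{\gamma,k}=\dim V_{\gamma,k}-\dim V_{\gamma,k-2}$ do not depend on any choices, and we may bound them using the space constructed above.

\begin{theo}\label{bound}
For $V^{prim}$ as in Theorem \ref{free}, the space $V^{prim}_{\gamma,k}$ vanishes unless $\gamma\neq0$ and $k=\chi_Q(\gamma,\gamma)+2d$ for an integer $d$ with $0\leq d<N_\gamma(Q).$
\end{theo}

\begin{proof}
A homogeneous polynomial of degree $d$ in $\cH_\gamma$ has $k=\chi_Q(\gamma,\gamma)+2d.$ The graph of Lemma \ref{finite} has
$$|E|=\frac12\sum_{i\neq j}a_{ij}\gamma^i\gamma^j+\sum_i\max(a_{ii}-1,0)\binom{\gamma^i}{2}$$
edges. Hence the bound $|E|-|\gamma|+1$ in that lemma equals $N_\gamma(Q)-1.$
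\end{proof}

To illustrate Lemma \ref{derivation}, take the quiver with one vertex and two loops, and $\psi=0.$ Let $e_r\in\cH_1=\Q[y]$ be the monomial $y^r,$ and let $\varphi:\cH_1\to\Q$ be evaluation at zero. Then
$$(\partial f)(z_1,\dots,z_n)=\frac{f(0,z_1,\dots,z_n)}{z_1\cdots z_n}.$$
For instance, $e_0\star e_1=(z-y)^2$ is sent to $z,$ which is $e_1,$ as \eqref{leibniz} predicts. The constant polynomial $1\in\cH_2$ is sent to $1/z.$ This is why we let $\partial$ take values in $\cF.$

\section{Application to quantum DT invariants}
\label{s:DT}

We finish by recalling how the two theorems yield the integrality and positivity result of \cite{E}, Section 4. Consider the series
$$H_Q(t,q):=\sum_{\gamma,k}(-1)^k\dim(\cH_{\gamma,k})\,q^{k/2}t^\gamma,\qquad t^\gamma=\prod_{i\in I}t_i^{\gamma^i},$$
and put $c_{\gamma,k}:=\dim V^{prim}_{\gamma,k}.$

\begin{cor}
For a symmetric quiver $Q,$
$$H_Q(t,q)=\prod_{\gamma\neq0}\ \prod_{k\in\Z}\ \prod_{n\geq0}\big(1-q^{n+k/2}t^\gamma\big)^{(-1)^{k-1}c_{\gamma,k}}.$$
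The quantum Donaldson--Thomas invariant $\Omega(\gamma)(q)=\sum_kc_{\gamma,k}q^{k/2}$ is a linear combination, with non-negative integer coefficients, of the monomials $q^{d+\chi_Q(\gamma,\gamma)/2}$ with $d\in\Z,$ $0\leq d<N_\gamma(Q).$
\end{cor}

\begin{proof}
By Theorem \ref{free}, each basis vector of $V^{prim}_{\gamma,k}$ gives one free generator in each bidegree $(\gamma,k+2n),$ $n\geq0.$ For even $k$ this generator is polynomial and contributes the factor $(1-q^{n+k/2}t^\gamma)^{-1}$ to $H_Q.$ For odd $k$ it is exterior and contributes $1-q^{n+k/2}t^\gamma.$ The second assertion is Theorem \ref{bound}.
\end{proof}

\begin{thebibliography}{DoM}

\bibitem[D]{D} B.~Davison, \emph{The critical CoHA of a quiver with potential}, Q. J. Math. 68 (2017), 635--703.

\bibitem[DaM]{DaM} B.~Davison, S.~Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential, and quantum enveloping algebras}, Invent. Math. 221 (2020), 777--871.

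\bibitem[DoM]{DoM} V.~Dotsenko, S.~Mozgovoy, \emph{DT invariants from vertex algebras}, arXiv:2108.10338.

\bibitem[DR]{DR} N.~Dyn, A.~Ron, \emph{Local approximation by certain spaces of exponential polynomials, approximation order of exponential box splines, and related interpolation problems}, Trans. Amer. Math. Soc. 319 (1990), 381--403.

\bibitem[E]{E} A.~I.~Efimov, \emph{Cohomological Hall algebra of a symmetric quiver}, Compos. Math. 148 (2012), 1133--1146; arXiv:1103.2736.

\bibitem[HLX]{HLX} J.~Han, H.~Li, Y.~Xiao, \emph{Cocommutative vertex bialgebras}, J. Algebra 598 (2022), 536--569.

\bibitem[H]{H} L.~Hennecart, \emph{Cohomological integrality for weakly symmetric representations of reductive groups}, arXiv:2406.09218.

\bibitem[JKL]{JKL} S.~Jindal, \v{S}.~Kaubrys, A.~Latyntsev, \emph{Critical CoHAs, vertex coalgebras and deformed Drinfeld coproducts}, arXiv:2603.21707.

\bibitem[KS]{KS} M.~Kontsevich, Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. 5 (2011), 231--352; arXiv:1006.2706.

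\bibitem[MM]{MM} J.~Milnor, J.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem[PS]{PS} A.~Postnikov, B.~Shapiro, \emph{Trees, parking functions, syzygies, and deformations of monomial ideals}, Trans. Amer. Math. Soc. 356 (2004), 3109--3142.

\bibitem[RRT]{RRT} M.~Reineke, B.~Rhoades, V.~Tewari, \emph{Zonotopal algebras, orbit harmonics, and Donaldson--Thomas invariants of symmetric quivers}, arXiv:2207.11861.

\end{thebibliography}

\end{document}
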